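# Quantitative unique continuation with rough lower-order terms: a short proof using linear weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the quantitative unique continuation theorem of Caro, Ervedoza and Thabouti for $\Delta u=Vu+W_1\cdot\nabla u+\operatorname{div}(W_2u)$, where $V\in L^{q_0}$ with $q_0>d/2$, and $W_j\in L^{q_j}$ with $q_j>d$. We use only linear weights $e^{k\cdot x}$ and choose $k$ by averaging. The proof needs no parametrix, pseudoconvex weight or Fourier restriction theorem, and it does not use Wolff's lemma. It also lowers the power of $\|V\|_{q_0}$ in the estimate for every finite $q_0$.

## 1. Introduction

Let $d\ge3$ and let $\Omega\subset\mathbb R^d$ be a bounded domain. Consider
$$Lu=\Delta u-Vu-W_1\cdot\nabla u-\operatorname{div}(W_2u),$$
with complex coefficients
$$V\in L^{q_0}(\Omega),\quad \tfrac d2<q_0\le\infty,\qquad W_j\in L^{q_j}(\Omega;\mathbb C^d),\quad d<q_j\le\infty\quad(j=1,2).\tag{1}$$

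### Known results

Unique continuation for $V\in L^{d/2}$ is due to Jerison and Kenig [7]. Kenig, Ruiz and Sogge [9] obtained it from open sets using linear weights. Wolff [14] added $W_1\in L^d$, by means of a lemma on measures that adapts the weight to the solution. Koch and Tataru [11] treated variable coefficients and both first-order terms.

Estimates with explicit dependence on the norms of the coefficients were proved by Davey and Zhu [3], Davey [2], and Dehman, Ervedoza and Thabouti [4]. Where these papers allow first-order terms, they require $q_j>(3d-2)/2$. Caro, Ervedoza and Thabouti reached the full range (1). Put
$$\delta(q)=\frac{2}{1-d/q},\qquad \frac1{\gamma(q)}=\begin{cases}\frac32\left(1-\frac d{2q}\right)+\frac1{2q},&q\ge d,\\[1mm] \left(\frac34+\frac1{2d}\right)\left(2-\frac dq\right),&\frac d2<q\le d.\end{cases}$$

**Theorem A** ([1, Theorem 1.1]). *Fix exponents as in (1) and nonempty open sets $\omega\Subset\mathcal O\Subset\Omega$. There are $C>0$ and $\alpha\in(0,1)$, independent of the coefficients, such that every solution $u\in H^1(\Omega)$ of $Lu=0$ satisfies*
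$$\|u\|_{H^1(\mathcal O)}\le Ce^{C\left(\|V\|_{q_0}^{\gamma(q_0)}+\|W_1\|_{q_1}^{\delta(q_1)}+\|W_2\|_{q_2}^{\delta(q_2)}\right)}\|u\|_{H^1(\omega)}^{\alpha}\|u\|_{H^1(\Omega)}^{1-\alpha}.$$

The statement in [1] includes a condition (GC): each point of $\overline{\mathcal O}$ is joined to $\omega$ by a smooth path at positive distance from $\partial\Omega$. This holds automatically in a connected open set, and we use connectedness only to obtain such paths. The dependence of $C$ on the exponents is not displayed in [1], where it enters in Step 4 of the proof of Lemma 4.1. We make it explicit below.

To my knowledge, the proof in [1] is the only one available. Among later works, Malinnikova and Zhu [13] prove doubling inequalities when $W_1=W_2=0$. Le Balc'h and Thabouti [12] treat Lipschitz principal parts up to the boundary, with the same exponent $\gamma$. Both refer to [1] for first-order terms in the range (1).

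### What is new

Define
$$\frac1{\gamma_*(q)}=\begin{cases}\frac32-\frac d{2q},&q\ge d,\\[1mm] 2-\frac dq,&\frac d2<q\le d.\end{cases}$$

**Theorem 1.** *Let $\omega\subset\Omega$ and $\mathcal O\Subset\Omega$ be nonempty open sets. There are $C>0$ and $\alpha\in(0,1)$ depending only on $\omega,\mathcal O,\Omega$, and $A>0$ depending only on $d$, with the following property. For all exponents and coefficients as in (1), every solution $u\in H^1(\Omega)$ of $Lu=0$ satisfies*
$$\|u\|_{H^1(\mathcal O)}\le Ce^{3M}\|u\|_{H^1(\omega)}^{\alpha}\|u\|_{H^1(\Omega)}^{1-\alpha},$$
*where*
$$M=1+(A\|V\|_{q_0})^{\gamma_*(q_0)}+(A\|W_1\|_{q_1})^{\delta(q_1)}+(A\|W_2\|_{q_2})^{\delta(q_2)}.\tag{2}$$

The difference $1/\gamma_*(q)-1/\gamma(q)$ equals $\frac{d-2}{4q}$ for $q\ge d$, and $\frac{d-2}{4d}(2-\frac dq)$ for $q\le d$. Hence $\gamma_*\le\gamma$, with strict inequality for finite $q$. Since $t^{\gamma_*}\le1+t^\gamma$ for $t\ge0$, Theorem 1 implies Theorem A.

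The main contribution is the proof. The argument in [1] builds on the parametrix and kernel bounds of [4], which rest on the Stein–Tomas theorem. It refines these bounds, transfers them to pseudoconvex weights by localization and changes of variables, glues the local estimates, and then applies Wolff's lemma. We replace all of this by three observations.

1. For most $k$ in a ball of radius about $\tau$, the function $e^{k\cdot x}v$ is already concentrated at scale $\tau^{-1/2}$. The uncertainty principle then gives the gain $\tau^{3/2}$ that normally comes from a pseudoconvex weight.
2. For most such $k$, a drift in $L^d$ acts like a potential in $L^{d/2}$ on the set that matters. This substitute for Wolff's lemma follows from Chebyshev's inequality and one change of variables.
3. The only $L^p$ estimate then needed has constant coefficients, and it follows from the Fourier transform of a Gaussian.

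Beyond calculus and measure theory, we use only Plancherel's theorem, Sobolev's inequality and the Riesz–Thorin theorem.

Several ideas are borrowed. Choosing $k$ in terms of the solution is Wolff's idea [14]. The change of variables in Lemma 2(b) is the one Klartag [10] used in convex geometry. The norm in Section 3 is that of Haberman and Tataru [6], who also average over the weight. Its embedding into $L^{2d/(d-2)}$ is due to Haberman [5] and is closely related to [9]. We reprove it using Kato's device [8] of bounding a resolvent through the Schrödinger propagator. The Kelvin transform, the truncation of the coefficients and the chain of balls are used as in [1].

### Notation

We write $B_r=B(0,r)$. The symbol $\lesssim$ denotes an inequality up to a constant depending only on $d$. The Fourier transform is unitary. Set $s=\frac{2d}{d-2}$ and $s'=\frac{2d}{d+2}$, so that
$$\frac12=\frac1d+\frac1s,\qquad \frac1{s'}=\frac1d+\frac12=\frac2d+\frac1s.$$
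The equation $Lv=f$ means that
$$-\int\nabla v\cdot\nabla\zeta=\int (Vv+W_1\cdot\nabla v+f)\,\zeta-\int v\,W_2\cdot\nabla\zeta\tag{3}$$
for all test functions $\zeta$.

## 2. Exponential tilts of a measure

Let $\mu\ne0$ be a finite positive Borel measure with compact support. Put
$$Z(k)=\int e^{k\cdot x}\,d\mu(x),\qquad d\mu_k(x)=Z(k)^{-1}e^{k\cdot x}\,d\mu(x).$$
Differentiation under the integral sign shows that $\nabla\log Z(k)$ is the mean $m_k$ of the probability measure $\mu_k$, and that $\nabla^2\log Z(k)$ is its covariance matrix.

**Lemma 2.** *Let $\mu$ be supported in $\overline{B_2}$. Let $K\subset\mathbb R^d$ be a ball of radius $\rho$, and let $\mathbb E$ denote the average over $k\in K$.*

*(a) We have $\displaystyle \mathbb E\int|x-m_k|^2\,d\mu_k(x)\le 2d/\rho$.*

*(b) There are sets $E_k\subset\mathbb R^d$, with $\{(x,k):x\in E_k\}$ Borel, such that for all nonnegative $b\in L^2(\mathbb R^d)$,*
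$$\mathbb E\,\mu_k(\mathbb R^d\setminus E_k)\le\frac18,\qquad \mathbb E\int_{E_k}b\,dx\lesssim\rho^{-d/2}\|b\|_2.$$

*Proof.* (a) The inner integral is the trace of the covariance matrix, which is $\operatorname{div}_k m_k$. Since $|m_k|\le2$, the divergence theorem bounds its average by $2|\partial K|/|K|=2d/\rho$.

(b) Exchange the roles of $x$ and $k$. For $x\in\mathbb R^d$, define
$$Y(x)=\int_K\frac{e^{k\cdot x}}{Z(k)}\,dk,\qquad d\nu_x(k)=\frac{e^{k\cdot x}}{Y(x)Z(k)}\mathbf 1_K(k)\,dk.$$
The probability measure $\nu_x$ has mean $n(x)=\nabla\log Y(x)\in\overline K$ and covariance $\Sigma(x)=\nabla^2\log Y(x)$. Because $\nu_x$ has a density, $\Sigma(x)$ is positive definite. Hence $\log Y$ is strictly convex and $n$ is injective. The change of variables formula gives
$$\int_{\mathbb R^d}\det\Sigma(x)\,dx\le|K|.\tag{4}$$

Define
$$F_x=\{k:\ |\Sigma(x)^{-1/2}(k-n(x))|^2\le8d\},\qquad E_k=\{x:\ k\in F_x\}.$$
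The ellipsoid $F_x$ has volume $c_d\sqrt{\det\Sigma(x)}$. Since $\int|\Sigma(x)^{-1/2}(k-n(x))|^2\,d\nu_x(k)=d$, Chebyshev's inequality gives $\nu_x(K\setminus F_x)\le1/8$.

On $\mathbb R^d\times K$ we have $d\mu_k(x)\,dk=d\nu_x(k)\,Y(x)\,d\mu(x)$, and this measure has total mass $|K|$. Therefore
$$\int_K\mu_k(\mathbb R^d\setminus E_k)\,dk=\int\nu_x(K\setminus F_x)\,Y(x)\,d\mu(x)\le\frac{|K|}8.$$
Finally, Fubini, Cauchy–Schwarz and (4) give
$$\int_K\int_{E_k}b\,dx\,dk\le\int b(x)\,|F_x|\,dx\le c_d\|b\|_2|K|^{1/2}.\qquad\square$$

## 3. Two Fourier estimates

For $k\in\mathbb R^d\setminus\{0\}$, the operator $-e^{k\cdot x}\Delta e^{-k\cdot x}$ has symbol
$$p_k(\xi)=|\xi|^2-|k|^2+2i\,k\cdot\xi.$$
For $w\in H^1(\mathbb R^d)$, put
$$\|w\|_{X_k}^2=\int|p_k(\xi)|\,|\hat w(\xi)|^2\,d\xi<\infty.$$

**Lemma 3.** *Let $w\in H^1(\mathbb R^d)$.*

*(a) There are $g,h\ge0$ such that $|\nabla w|\le|k|g+h$ and*
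$$\|w\|_s+\|g\|_s+\|h\|_2\lesssim\|w\|_{X_k}.$$

*(b) If $\|\,|x-m|\,w\|_2\le\sigma\|w\|_2$ for some $m\in\mathbb R^d$ and $\sigma>0$, then*
$$|k|\,\|w\|_2^2\le4\sigma\|w\|_{X_k}^2.$$

*Proof.* (a) By rotation and scaling, assume $k=e_1$. Write $p=p_k$ and $X=X_k$, so that $|p|^2=(|\xi|^2-1)^2+4\xi_1^2$. We first prove that, for Schwartz functions $\phi$,
$$\int_{|\xi|\le2}\frac{|\hat\phi|^2}{|p|}\,d\xi\lesssim\|\phi\|_{s'}^2.\tag{5}$$

For $R\ge1$ and real $t\ne0$, let $T_{R,t}$ be the Fourier multiplier with symbol $\exp(-4R^2\xi_1^2+iRt|\xi|^2)$. It has norm at most $1$ on $L^2$. Its convolution kernel is a product of one-dimensional Gaussians $(4\pi c_j)^{-1/2}e^{-x_j^2/(4c_j)}$, where $c_1=4R^2-iRt$ and $c_2=\dots=c_d=-iRt$. Hence
$$\|T_{R,t}\|_{L^1\to L^\infty}\lesssim R^{-1}|Rt|^{-(d-1)/2}.$$
Riesz–Thorin interpolation with parameter $2/d$ gives
$$\|T_{R,t}\|_{L^{s'}\to L^s}\lesssim R^{-1-1/d}|t|^{-1+1/d}.$$
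Apply the identity $e^{-\lambda^2}=(4\pi)^{-1/2}\int_{\mathbb R} e^{-t^2/4+it\lambda}\,dt$ with $\lambda=R(|\xi|^2-1)$. Since $|t|^{-1+1/d}$ is locally integrable,
$$\int e^{-R^2|p|^2}|\hat\phi|^2\,d\xi=\frac1{\sqrt{4\pi}}\int_{\mathbb R}e^{-t^2/4-iRt}\langle T_{R,t}\phi,\phi\rangle\,dt\lesssim R^{-1-1/d}\|\phi\|_{s'}^2.$$
Integrating over $R\ge1$ proves (5). Indeed, for $|\xi|\le2$ we have $|p|\le5$, and so
$$\int_1^\infty e^{-R^2|p|^2}\,dR\ge\frac1{|p|}\int_5^\infty e^{-r^2}\,dr.$$

Suppose $y\in L^2$ and $\hat y$ is supported in $\{|\xi|\le2\}$. Cauchy–Schwarz and (5) give $|\langle y,\phi\rangle|\lesssim\|y\|_X\|\phi\|_{s'}$. Thus $\|y\|_s\lesssim\|y\|_X$.

Now write $w=w_0+w_1$ with $\hat w_0=\mathbf 1_{\{|\xi|\le2\}}\hat w$. Taking $y=w_0$ and $y=\partial_jw_0$ gives
$$\|w_0\|_s+\|\nabla w_0\|_s\lesssim\|w\|_X.$$
For $|\xi|\ge2$ we have $|p|\ge\frac34|\xi|^2$, so Sobolev's inequality gives
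$$\|w_1\|_s\lesssim\|\nabla w_1\|_2\lesssim\|w\|_X.$$
Take $g=|\nabla w_0|$ and $h=|\nabla w_1|$.

(b) Translate and rotate so that $m=0$ and $k=|k|e_1$. The function $\psi(t)=\int_{\mathbb R^{d-1}}|\hat w(t,\xi')|^2\,d\xi'$ belongs to $W^{1,1}(\mathbb R)$, and
$$\sup\psi\le\tfrac12\int|\psi'|\le\|\hat w\|_2\|\partial_1\hat w\|_2\le\sigma\|w\|_2^2.$$
So at least half of the mass of $|\hat w|^2$ lies in $\{|\xi_1|\ge1/(4\sigma)\}$. On this set $|p_k|\ge2|k||\xi_1|\ge|k|/(2\sigma)$. $\square$

## 4. The Carleman estimate

Let $\tau\ge1$ and $\varepsilon>0$. We call the coefficients of $L$ **$(\tau,\varepsilon)$-small** on an open set $U$ if there is a function $a\ge0$ with $\|a\|_{L^d(U)}\le\varepsilon$ such that, almost everywhere on $U$,
$$|W_1|+|W_2|\le a+\varepsilon\tau^{1/2},\qquad |V|\le a^2+\tau\,(a+\varepsilon\tau^{1/2}).\tag{6}$$
We abbreviate $Dv=\tau|v|+|\nabla v|$.

**Proposition 4.** *There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Suppose the coefficients are $(\tau,\varepsilon_0)$-small on $\mathbb R^d$. Let $v\in H^1(\mathbb R^d)$ be supported in $\overline{B_2}$, with $f=Lv\in L^2$. Then for every unit vector $\theta$ there is $k\in B(\tau\theta,\tau/10)$ such that*
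$$\tau^{1/2}\|e^{k\cdot x}Dv\|_2\lesssim\|e^{k\cdot x}f\|_2.$$

*Proof.* Assume $v\neq0$, and assume (6) with some $\varepsilon\le1$ to be fixed at the end. Let $K=B(\tau\theta,\tau/10)$. For $k\in K$ we have $\frac9{10}\tau\le|k|\le\frac{11}{10}\tau$.

**Step 1: choice of $k$.** Apply Lemma 2(a) to the measure $|v|^2dx$ and the ball $2K=\{2k:k\in K\}$. Apply Lemma 2(b) to the measure $(a\,Dv)^{s'}dx$, which is finite by Hölder's inequality, with the ball $s'K$ and $b=a^{d/2}$.

By Markov's inequality, each of the three averaged quantities exceeds four times the bound on its average for at most a quarter of the $k\in K$. Choose $k$ outside these three exceptional sets. We obtain a point $m$ and a Borel set $E$ such that
$$\|\,|x-m|\,e^{k\cdot x}v\|_2\lesssim\tau^{-1/2}\|e^{k\cdot x}v\|_2,\tag{7}$$
$$\|e^{k\cdot x}a\,Dv\|_{s'}\le2\|e^{k\cdot x}a\,Dv\|_{L^{s'}(E)},\qquad \tau\|a\|_{L^{d/2}(E)}\lesssim\|a\|_d\le\varepsilon.\tag{8}$$
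If $a\,Dv=0$ almost everywhere, use only Lemma 2(a) and take $E=\emptyset$.

**Step 2: consequences of this choice.** Put $w=e^{k\cdot x}v$ and $N=\|w\|_{X_k}$. Note that $\frac13Dw\le e^{k\cdot x}Dv\le3Dw$.

Define $z\in H^1(\mathbb R^d)$ by $\hat z=(p_k/|p_k|)\,\hat w$. Since $|\hat z|=|\hat w|$ almost everywhere, $z$ has the same $L^2$ and $X_k$ norms as $w$. For $y\in\{w,z\}$, Lemma 3(a) provides $g_y,h_y\ge0$ with
$$Dy\le\tau g_y+h_y,\qquad \|y\|_s+\|g_y\|_s+\|h_y\|_2\lesssim N.\tag{9}$$
For the same $y$ we have
$$\|y\|_2\lesssim\tau^{-3/4}N,\qquad\|Dy\|_2\lesssim\tau^{1/4}N.\tag{10}$$
The first bound follows from (7) and Lemma 3(b), applied to $w$. The second follows from the first, because $|\xi|^2\le|k|^2+|p_k(\xi)|$ and $\tau\ge1$.

Finally, (8), (9) and Hölder's inequality give the key estimate
$$\|a\,Dw\|_{s'}\lesssim\|a\,Dw\|_{L^{s'}(E)}\le\tau\|a\|_{L^{d/2}(E)}\|g_w\|_s+\|a\|_d\|h_w\|_2\lesssim\varepsilon N.\tag{11}$$

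**Step 3: testing the equation.** Both $v$ and $f$ have compact support. By (6), Sobolev's inequality and density, (3) therefore holds for all $\zeta\in H^1_{\rm loc}(\mathbb R^d)$. Take $\zeta=e^{k\cdot x}\bar z$. By Plancherel's theorem,
$$\int\nabla v\cdot\nabla\zeta=\int(\nabla w-kw)\cdot(\nabla\bar z+k\bar z)=\int p_k\,\hat w\,\overline{\hat z}=N^2.$$
So (3) and (6) give
$$N^2\lesssim\int a^2|w||z|+\int(a+\varepsilon\tau^{1/2})\big(|z|\,Dw+|w|\,Dz\big)+\|e^{k\cdot x}f\|_2\|z\|_2.$$
We bound the integrals using (9)–(11) and $\tau|w|\le Dw$:
$$\begin{aligned}
\int a^2|w||z|&\le\|a\|_d^2\|w\|_s\|z\|_s\lesssim\varepsilon N^2,\\
\int a|z|\,Dw&\le\|a\,Dw\|_{s'}\|z\|_s\lesssim\varepsilon N^2,\\
\int a|w|\,Dz&\le\|a\,Dw\|_{s'}\|g_z\|_s+\|a\|_d\|w\|_s\|h_z\|_2\lesssim\varepsilon N^2,\\
\varepsilon\tau^{1/2}\int\big(|z|\,Dw+|w|\,Dz\big)&\lesssim\varepsilon\,\tau^{1/2}\tau^{-3/4}\tau^{1/4}N^2=\varepsilon N^2.
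\end{aligned}$$
Hence
$$N^2\lesssim\varepsilon N^2+\tau^{-3/4}N\|e^{k\cdot x}f\|_2.$$
For $\varepsilon=\varepsilon_0(d)$ small enough, this gives $N\lesssim\tau^{-3/4}\|e^{k\cdot x}f\|_2$. The second bound in (10) completes the proof. $\square$

## 5. The three-ball inequality

**Proposition 5.** *There is $\varepsilon_1=\varepsilon_1(d)\in(0,1]$ with the following property. Let $M\ge1$, and suppose the coefficients are $(\tau,\varepsilon_1)$-small on $B_5$ for every $\tau\ge M$. Then every solution $u\in H^1(B_5)$ of $Lu=0$ satisfies*
$$\|u\|_{H^1(B_2)}\lesssim e^{2M}\|u\|_{H^1(B_1)}^{1/81}\|u\|_{H^1(B_5)}^{80/81}.$$

*Proof.* Linear weights propagate smallness from the outside of a ball inwards, so we first invert in the unit sphere.

**Step 1: Kelvin transform.** Let $\iota(x)=x/|x|^2$. On $U=\{\frac15<|x|<2\}$ put $u^*=|x|^{2-d}\,u\circ\iota$, and define $\zeta^*$ in the same way for $\zeta\in C_c^\infty(\iota(U))$.

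The Jacobian of $\iota$ has modulus $|x|^{-2d}$, and $\Delta\zeta^*=|x|^{-d-2}(\Delta\zeta)\circ\iota$. Integration by parts therefore gives $\int\nabla u^*\cdot\nabla\zeta^*=\int\nabla u\cdot\nabla\zeta$. With the reflection $Q_x=I-2xx^{T}/|x|^2$, the chain rule reads
$$(\nabla u)\circ\iota=|x|^dQ_x\big(\nabla u^*+(d-2)|x|^{-2}x\,u^*\big),$$
and likewise for $\zeta$. Changing variables in (3), we find that $\tilde Lu^*=0$ in $U$, where $\tilde L$ has coefficients
$$\tilde W_j=|x|^{-2}Q_x(W_j\circ\iota),\qquad\tilde V=|x|^{-4}\,V\circ\iota+(d-2)|x|^{-2}x\cdot(\tilde W_1-\tilde W_2).$$

Extend these coefficients by zero outside $U$, and let $\tau\ge M$. Since $|x|$ is bounded above and below on $U$ and $\tau\ge1$, they are $(\tau,C_d\varepsilon_1)$-small for some $C_d\ge1$. The function in (6) is now a constant multiple of $a\circ\iota$. Fix $\varepsilon_1=\min(1,\varepsilon_0/C_d)$.

The chain rule also shows that, for open $U'\subset U$, the norms $\|u^*\|_{H^1(U')}$ and $\|u\|_{H^1(\iota(U'))}$ are comparable, with constants depending only on $d$.

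**Step 2: cutoff.** Fix $\chi\in C_c^\infty(U)$ equal to $1$ on $\{\frac14\le|x|\le1\}$, and put $v=\chi u^*$. Then
$$f=\tilde Lv=2\nabla\chi\cdot\nabla u^*+u^*\Delta\chi-u^*(\tilde W_1+\tilde W_2)\cdot\nabla\chi.$$
This vanishes almost everywhere outside $B_{1/4}\cup U_0$, where $U_0=\{1<|x|<2\}$. By (6), Hölder's inequality, and Sobolev's inequality on the annuli $U_0$ and $U$,
$$\|f\|_{L^2(U_0)}\lesssim\tau^{1/2}\|u^*\|_{H^1(U_0)},\qquad\|f\|_2\lesssim\tau^{1/2}\|u^*\|_{H^1(U)}.$$

Given a unit vector $\theta$, take $k$ from Proposition 4. On the cap $S_\theta=\{|x|<1,\ x\cdot\theta>\frac25\}$ we have $v=u^*$ and $k\cdot x\ge\frac3{10}\tau$. On $B_{1/4}$ we have $k\cdot x\le\frac{11}{40}\tau$, and on $U_0$ we have $k\cdot x\le\frac{11}5\tau$. Thus
$$\|u^*\|_{H^1(S_\theta)}\lesssim e^{2\tau}\|u^*\|_{H^1(U_0)}+e^{-\tau/40}\|u^*\|_{H^1(U)}.$$

Finitely many half-spaces $\{x\cdot\theta>\frac25\}$ cover the compact set $\{\frac12\le|x|\le1\}$. Sum over the corresponding caps, undo the inversion, and add $\|u\|_{H^1(B_1)}$ to both sides. Writing $I_r=\|u\|_{H^1(B_r)}$, we obtain
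$$I_2\lesssim e^{2\tau}I_1+e^{-\tau/40}I_5\qquad\text{for all }\tau\ge M.$$
If $I_1=0$, let $\tau\to\infty$. Otherwise take $\tau=M+\frac{40}{81}\log(I_5/I_1)$. $\square$

## 6. Proof of Theorem 1

Set $\eta=\varepsilon_1/3$ and $A=\eta^{-2}$, and define $M$ by (2).

**Step 1: the coefficients are $(\tau,\varepsilon_1)$-small for every $\tau\ge M$.** For such $\tau$,
$$\|W_j\|_{q_j}\le\eta^2\tau^{\frac12-\frac d{2q_j}},\qquad\|V\|_{q_0}\le\eta^2\tau^{1/\gamma_*(q_0)}.\tag{12}$$
We use only these bounds, so the argument applies on any open set.

Suppose $d\le q\le\infty$ and $\|G\|_q\le\eta\tau^{\frac12-\frac d{2q}}$. Put $t=\eta\tau^{1/2}$ and $a_G=|G|\mathbf 1_{\{|G|>t\}}$, so that $|G|\le a_G+\eta\tau^{1/2}$. If $q=\infty$, then $a_G=0$. Otherwise
$$\|a_G\|_d^d\le t^{d-q}\|G\|_q^q\le\eta^d.$$
Apply this to $G=W_1$ and $G=W_2$ to obtain functions $a_1$ and $a_2$. If $q_0\ge d$, apply it also to $G=V/\tau$ to obtain $a_0$.

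If $d/2<q_0<d$, put instead $a_0=\min(|V|^{1/2},|V|/\tau)$. Then $|V|\le a_0^2+\tau a_0$. The inequality $\min(\lambda^{d/2},\lambda^d)\le\lambda^{q_0}$, with $\lambda=|V|/\tau^2$, gives
$$\|a_0\|_d^d\le\tau^{d-2q_0}\|V\|_{q_0}^{q_0}\le\eta^{2q_0}\le\eta^d.$$

In both cases $a=a_0+a_1+a_2$ satisfies $\|a\|_d\le\varepsilon_1$, and (6) holds with $\varepsilon=\varepsilon_1$.

**Step 2: chain of balls.** We may assume $\|u\|_{H^1(\Omega)}=1$. Suppose $B(x,5r)\subset\Omega$ with $r\le1$. The function $u(x+r\,\cdot)$ solves an equation of the same form on $B_5$, with coefficients $r^2V(x+r\,\cdot)$ and $rW_j(x+r\,\cdot)$. These still satisfy (12), because $r^{2-d/q_0}\le1$ and $r^{1-d/q_j}\le1$. Step 1 and Proposition 5 give
$$\|u\|_{H^1(B(x,2r))}\le C_re^{2M}\|u\|_{H^1(B(x,r))}^{1/81},\tag{13}$$
where $C_r\ge1$ depends only on $r$ and $d$.

Let $y\in\overline{\mathcal O}$, and join a point $x_0\in\omega$ to $y$ by a path in $\Omega$. Choose $r\in(0,1]$ such that $B(x_0,r)\subset\omega$ and the path stays at distance at least $5r$ from $\partial\Omega$. Choose points $x_1,\dots,x_\ell=y$ on the path, with $\ell\ge1$ and $|x_{j+1}-x_j|\le r$ for $0\le j<\ell$.

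Then $B(x_{j+1},r)\subset B(x_j,2r)$, so we can iterate (13). Since $\sum_{j\ge0}81^{-j}\le\frac32$, we get
$$\|u\|_{H^1(B(y,r))}\le C_r^{3/2}e^{3M}\|u\|_{H^1(\omega)}^{81^{-\ell}}.$$
Finitely many of these balls, chosen in terms of $\omega,\mathcal O,\Omega$ only, cover $\overline{\mathcal O}$. Let $\alpha$ be the smallest of the corresponding numbers $81^{-\ell}$. Since $\|u\|_{H^1(\omega)}\le1$, summing the estimates proves Theorem 1. $\square$

**Remark.** The proof also recovers the known unique continuation theorem at the critical exponents, including Wolff's. Suppose only that $V\in L^{d/2}(B_5)$ and $W:=|W_1|+|W_2|\in L^d(B_5)$. The function
$$a=W\,\mathbf 1_{\{W>\varepsilon_1\tau^{1/2}\}}+|V|^{1/2}\,\mathbf 1_{\{|V|>\varepsilon_1\tau^{3/2}\}}$$
satisfies (6) with $\varepsilon=\varepsilon_1$, and $\|a\|_d\to0$ as $\tau\to\infty$. So Proposition 5 applies with some finite $M$, and a solution that vanishes on $B_1$ vanishes on $B_2$.
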